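\documentclass[10pt]{amsart}

\usepackage[text={420pt,660pt},centering]{geometry}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\numberwithin{proposition}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\bar}{\overline}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\dr}{\partial}
\newcommand{\si}{\sigma}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\1}{\mathbf{1}}
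\newcommand{\vone}{\vec{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\title[Non-convex spin glasses via convexity in finite volume]{Free energy of non-convex multi-species spin glasses \\ via convexity in finite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Hopf formula of Chen, Issa and Mourrat for multi-species spin glasses with centered $\pm1$ spins. We show that the enriched free energy is jointly convex at every system size, whether or not the covariance function is convex. The formula then follows by comparing this function with two of its tangent planes.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof of the formula obtained in \cite{CIM} for the limit free energy of multi-species spin glasses with centered $\pm1$ spins. We first recall the model, in the notation of that work. Fix a finite set $\sS$ of species and, for each $N$, split $\{1,\dots,N\}$ into sets $(I_{N,s})_{s\in\sS}$. We suppose that $\lambda_N:=(|I_{N,s}|/N)_{s\in\sS}$ tends to a vector $\lambda_\infty$ with positive entries. Two configurations $\si,\si'\in\{-1,1\}^N$ have overlap $R_N=(R_{N,s})_{s\in\sS}$, where
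\[
R_{N,s}(\si,\si')=\frac1N\sum_{i\in I_{N,s}}\si_i\si_i'.
\]
Let $\xi$ be given on $\R^\sS$ by an absolutely convergent power series, and suppose that for each $N$ there is a centered Gaussian field $H_N$ on $\{-1,1\}^N$ with
\[
\E[H_N(\si)H_N(\si')]=N\xi(R_N(\si,\si')).
\]
The function $\xi$ need not be convex. The free energy at $t\ge0$ is
\begin{equation}\label{e.F0}
\bar F_N(t,0)=-\frac1N\E\log\sum_{\si\in\{-1,1\}^N}2^{-N}\exp\big(\sqrt{2t}H_N(\si)-Nt\xi(\lambda_N)\big).
\end{equation}

Write $\cQ$ for the set of nondecreasing right-continuous paths from $[0,1)$ to $\R_+$, and $\cQ_r=\cQ\cap L^r$ for $r\in[1,\infty]$. We use $\la\cdot,\cdot\ra$ for the scalar product of $L^2=L^2([0,1);\R^\sS)$, and set $|q|_{L^1}=\sum_s\int_0^1|q_s|$. Adding a hierarchical Gaussian field with covariance path $q\in\cQ_1^\sS$ to the energy in \eqref{e.F0} gives the enriched free energy $\bar F_N(t,q)$, whose definition is recalled in Section~\ref{s.model}. Let $\psi_\circ:\cQ_1\to\R$ be the enriched free energy of one spin at $t=0$, and put
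\[
\psi_\lambda(q)=\sum_{s\in\sS}\lambda_s\psi_\circ(q_s),\qquad \psi=\psi_{\lambda_\infty}.
\]

\begin{theorem}[{\cite[Theorem~1.1]{CIM}}]\label{t.main}
For all $t\ge0$ and $q\in\cQ_2^\sS$,
\begin{equation}\label{e.main}
\lim_{N\to\infty}\bar F_N(t,q)=\sup_{p\in\cQ_\infty^\sS}\ \inf_{q'\in\cQ_\infty^\sS}\Big\{\psi(q')+\la q-q',p\ra+t\int_0^1\xi(p)\Big\}.
\end{equation}
The limit $f(t,q)$ is the Lipschitz viscosity solution of
\begin{equation}\label{e.hj}
\dr_tf-\int_0^1\xi(\dr_qf)=0\quad\text{on }\R_+\times\cQ_2^\sS,\qquad f(0,\cdot)=\psi.
\end{equation}
\end{theorem}

The meaning of \eqref{e.hj} is given in Subsection~\ref{s.hj}. The right side of \eqref{e.main} is a supremum of affine functions of $(t,q)$, so it is convex. Our proof rests on the fact that convexity already holds before taking the limit.

\begin{theorem}\label{t.convex}
For every $N$, the function $\bar F_N$ is convex on $\R_+\times\cQ_1^\sS$.
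\end{theorem}

The proof of Theorem~\ref{t.main} has three steps.

(1) We prove Theorem~\ref{t.convex}. The second derivative of $\bar F_N$ is a sum over the levels of the hierarchy. To see that a given term is nonnegative, we sample two replicas that separate at that level and condition on their spins. The Gaussian variables then have a log-concave law, and a spin flip exchanges the two replicas. The Brascamp--Lieb inequality gives exactly the bound that is needed.

(2) The function $\bar F_N$ lies above its tangent plane at $(0,q')$. There the spins are independent, so the plane can be computed. Optimizing over $q'$ gives the lower bound in \eqref{e.main}.

(3) The function $\bar F_N$ also lies above its tangent plane at $(t,q)$. Reading this at time $0$ gives, with $p=\dr_q\bar F_N(t,q)$,
\[
\bar F_N(t,q)\le\inf_{q'}\big\{\psi_{\lambda_N}(q')+\la q-q',p\ra\big\}+t\,\dr_t\bar F_N(t,q).
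\]
This is the upper bound, provided that $\dr_t\bar F_N(t,q)$ is close to $\int_0^1\xi(p)$. We obtain this from the variance bound of step (1) and integration by parts.

The only substantial result that we quote in proving \eqref{e.main} is the Brascamp--Lieb inequality, and we use it only for linear functions. For \eqref{e.hj}, we also take from \cite{CX} the notion of solution and its uniqueness.

\begin{remark}[Finite-size bounds]
Let $f_\lambda$ be the right side of \eqref{e.main} with $\psi_\lambda$ in place of $\psi$. Proposition~\ref{p.bounds} shows that $\bar F_N\ge f_{\lambda_N}$ with no error term, as in Guerra's bound \cite{Guerra}. It also gives $\bar F_N(t,q)\le f_{\lambda_N}(t,q)+O(N^{-1/5})$ for bounded $q$. We have not tried to optimize this exponent; at $q=0$, the better exponent $1/4$ is obtained in \cite{CCM}.
\end{remark}

\noindent\textbf{Related works.}
For convex $\xi$, the limit free energy is given by the Parisi formula \cite{Guerra,Talagrand,Pbook,Pmulti}. The original proof of Theorem~\ref{t.main} in \cite{CIM} combines the Hamilton--Jacobi bound of \cite{M21,M23}, a cavity computation based on ultrametricity, and the convexity of $\psi_\circ$. This last property is proved in \cite{CIM} and in \cite{Ho1}, and is the case $N=1$, $t=0$ of Theorem~\ref{t.convex}.

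Aronow and Lopatto \cite{AL} observed that the Gaussian variables have a log-concave law given one sampled configuration, and that spin flips remove this conditioning. With the Brascamp--Lieb inequality, this yields concentration of the overlap without any perturbation. The idea was developed in \cite{Ho2,BM,CHI}, which also cover external fields and vector spins. We do not treat these models.

The simplest earlier derivation of the formula that we know of is due to Camilli, Contucci and Mingione \cite{CCM}, and is stated at $q=0$. It takes the convexity of $\psi_\circ$ as an input, proves a concentration theorem of the type of \cite{Ho2,BM}, and obtains each of the two bounds from an interpolation path steered by a differential equation. These authors point out that in Bayesian inference, convexity reduces the problem to two tangent inequalities and concentration at one point; see also \cite{CMX,DM} for the role of convexity there. They use adaptive paths as a substitute for this convexity in spin glasses. Theorem~\ref{t.convex} makes the substitute unnecessary, and steps (2) and (3) follow the scheme from inference. The separate proof of the convexity of $\psi_\circ$ disappears as well.

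Step (1) extends an argument from two recent preprints on one-dimensional and hierarchical models. Concavity of the expected logarithm of the partition function in the variances of the quenched couplings is derived from the Brascamp--Lieb inequality in \cite[Lemma~1.1 and Appendix~A.2]{LR1} and in \cite[Section~5]{LR2}. The latter allows one additional field, averaged with exponent $1/2$, whose variance is held fixed. We owe to these works the idea of applying the inequality to the difference between two replicas. What we add is the convexity in the variances of all the levels simultaneously, its use in proving Theorem~\ref{t.main}, and the short concentration argument of Section~\ref{s.conc}. In that argument, the first step is in the spirit of the Ghirlanda--Guerra identities \cite{GG}, and the second is a version of the covariance bound from stochastic localization \cite{Eldan}.

\medskip

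\noindent\textbf{Organization of the paper.}
Section~\ref{s.model} defines $\bar F_N(t,q)$ and computes its derivatives. Section~\ref{s.convex} proves Theorem~\ref{t.convex}, and Section~\ref{s.conc} proves the concentration estimate. Theorem~\ref{t.main} is deduced in Section~\ref{s.proof}.

\medskip

\noindent\textbf{Statement of AI use.} This paper was written by Claude, an AI system.

\section{The enriched model and its derivatives}\label{s.model}

In this section we write $\bar F_N$ as a function of the variances of independent Gaussian couplings, and we differentiate it. The computations are standard.

\subsection{Definition}
For $A\subseteq\{1,\dots,N\}$, let $\si_A=\prod_{i\in A}\si_i$. The overlap depends only on the coordinatewise product $\si\si'$, so we can expand
\begin{equation}\label{e.walsh}
N\xi(R_N(\si,\si'))=\sum_Ac_A\si_A\si_A'.
\end{equation}
The coefficient $c_A$ is the variance of $2^{-N}\sum_\si\si_AH_N(\si)$, hence is nonnegative. Thus $H_N$ has the law of $\sum_A\sqrt{c_A}\,g_A\si_A$, with independent standard Gaussians $g_A$.

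\begin{lemma}\label{l.coeff}
The coefficients of the power series $\xi$ are nonnegative.
\end{lemma}

\begin{proof}
Fix a multi-index $\nu$. For large $N$, choose $A$ with $|A\cap I_{N,s}|=\nu_s$ for all $s$. Invert \eqref{e.walsh}, and use $\phi(1)-\phi(-1)=\int_{-1}^1\phi'$ in each coordinate of $A$. This gives $N^{|\nu|-1}c_A=\E\,\dr^\nu\xi(R_N(\tau,\vone))$, where the $\tau_i$ are independent, uniform on $[-1,1]$ for $i\in A$ and uniform on $\{-1,1\}$ otherwise. By the law of large numbers, this nonnegative quantity tends to $\dr^\nu\xi(0)$.
\end{proof}

Fix a grid $0=m_0<m_1<\dots<m_{k+1}=1$, and let $w_l=m_{l+1}-m_l$ for $0\le l\le k$. Let $a=(a_{l,A})$ be nonnegative numbers and $g=(g_{l,A})$ be real variables, both indexed by $0\le l\le k$ and $A\subseteq\{1,\dots,N\}$. We write $g_l=(g_{l,A})_A$, and $\gamma$ for the standard Gaussian measure in any dimension. Define
\[
H(g,\si)=\sum_{l,A}\big(\sqrt{2a_{l,A}}\,g_{l,A}\si_A-a_{l,A}\big),\qquad X_k=\log\sum_\si2^{-N}e^{H(g,\si)},
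\]
and then
\begin{equation}\label{e.recursion}
X_{l-1}=\frac1{m_l}\log\int e^{m_lX_l}\,\d\gamma(g_l)\quad(1\le l\le k),\qquad X_{-1}=\int X_0\,\d\gamma(g_0).
\end{equation}
Each $X_l$ is a function of $(g_0,\dots,g_l)$ and of $a$. We set $\Phi(a)=-X_{-1}$.

A \emph{step path} is a path $q\in\cQ^\sS$ that is constant on each interval $[m_l,m_{l+1})$ of some grid. For such a path, we define $\bar F_N(t,q)=\Phi(a(t,q))/N$, where
\begin{equation}\label{e.a}
a_{l,A}(t,q)=tc_A\1_{\{l=0\}}+\sum_{s\in\sS}\sum_{i\in I_{N,s}}\big(q_s(m_l)-q_s(m_{l-1})\big)\1_{\{A=\{i\}\}}
\end{equation}
and $q(m_{-1})=0$. Note that $a(t,q)$ is linear in $(t,q)$. For $q=0$ we recover \eqref{e.F0}. We will see that $\bar F_N$ extends by continuity to $\R_+\times\cQ_1^\sS$.

This is the same function as the one defined in \cite{CIM} through Poisson--Dirichlet cascades. Indeed, that function is $L^1$-continuous in $q$ and is given on step paths by the recursion \eqref{e.recursion}; see \cite[Propositions~3.1 and~4.6]{CM} and \cite[Theorem~5.25]{DM}. Cascades play no further role here.

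\subsection{Differentiating the recursion}
Draw $g_0$ from $\gamma$, then successively $g_1,\dots,g_k$, each $g_l$ having density $e^{m_l(X_l-X_{l-1})}$ with respect to $\gamma$. Finally, draw $\si$ with probability $2^{-N}e^{H(g,\si)-X_k}$. From now on, $\E$ and $\Var$ refer to this law of $(g,\si)$. Its density with respect to $\gamma$ and the counting measure is
\begin{equation}\label{e.density}
2^{-N}\exp\Big(H(g,\si)-\sum_{l=0}^kw_lX_l\Big).
\end{equation}
For $-1\le j\le k$, let $\E_j$ and $\Var_j$ be the conditional expectation and variance given $g_0,\dots,g_j$, so that $\E_{-1}=\E$. We put $M_{j,A}=\E_j\si_A$. We write $\E^{(j)}$ for the expectation over two copies $(g,\si)$ and $(g',\si')$ that share $g_0,\dots,g_j$ and are conditionally independent given these variables. In particular,
\begin{equation}\label{e.replicas}
\E^{(j)}[\si_A\si_A']=\E M_{j,A}^2.
\end{equation}
The functions $X_l$ grow at most linearly in $g$, and their derivatives at most polynomially. This justifies the differentiations and integrations by parts below.

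\begin{lemma}\label{l.diff}
Let $-1\le j\le k$, and let a dot denote the derivative along a straight line, either in the variables $(g_0,\dots,g_j)$ or in $a$. In the second case, assume that $a$ has positive entries. Then
\begin{equation}\label{e.diff}
\dot X_j=\E_j\dot H,\qquad \ddot X_j=\E_j\ddot H+m_{j+1}\Var_j(\dot H)+\sum_{l=j+1}^kw_l\,\E_j\Var_l(\dot H).
\end{equation}
In particular, $X_j$ is convex in $(g_0,\dots,g_j)$. Moreover, for all $a$, $l$ and $A$,
\begin{equation}\label{e.ibp}
\E_{l-1}[g_{l,A}\si_A]=\sqrt{2a_{l,A}}\,\Big(1-\sum_{j=l}^kw_j\,\E_{l-1}M_{j,A}^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
Set $X_{k+1}=H$. For $j<l\le k+1$, differentiating the definition of $X_{l-1}$ gives
\[
\dot X_{l-1}=\E_{l-1}\dot X_l,\qquad \ddot X_{l-1}=\E_{l-1}\ddot X_l+m_l\Var_{l-1}(\dot X_l).
\]
Hence $\dot X_l=\E_l\dot H$ for $j\le l\le k$. Therefore $\Var_{l-1}(\dot X_l)=\Var_{l-1}(\dot H)-\E_{l-1}\Var_l(\dot H)$, where the last term is zero if $l=k+1$. Summation by parts gives \eqref{e.diff}. Convexity follows because $H$ is affine in $g$.

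By \eqref{e.diff}, the derivative of the exponent in \eqref{e.density} with respect to $g_{l,A}$ is $\sqrt{2a_{l,A}}\,(\si_A-\sum_{j\ge l}w_jM_{j,A})$. Gaussian integration by parts in $g_{l,A}$, with $g_0,\dots,g_{l-1}$ fixed, gives \eqref{e.ibp}, since $\si_A^2=1$ and $\E_j[\si_AM_{j,A}]=M_{j,A}^2$.
\end{proof}

When $a$ has positive entries, \eqref{e.diff} and \eqref{e.ibp} yield
\begin{equation}\label{e.gradPhi}
\frac{\dr\Phi}{\dr a_{l,A}}=1-\frac{\E[g_{l,A}\si_A]}{\sqrt{2a_{l,A}}}=\sum_{j=l}^kw_j\,\E M_{j,A}^2.
\end{equation}
By dominated convergence, $\Phi$ and the right side of \eqref{e.gradPhi} are continuous on the closed orthant. Thus $\Phi$ is $C^1$ up to the boundary. By \eqref{e.walsh}, \eqref{e.a} and \eqref{e.replicas}, the same is true of $\bar F_N$ on the step paths of a given grid, with
\begin{equation}\label{e.derF}
\dr_t\bar F_N=\sum_{j=0}^kw_j\,\E^{(j)}\xi(R_N),\qquad \dr_q\bar F_N=\sum_{j=0}^k\big(\E^{(j)}R_N\big)\1_{[m_j,m_{j+1})}.
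\end{equation}
Here $R_N=R_N(\si,\si')$, and $\dr_q$ is the gradient for $\la\cdot,\cdot\ra$. Since $(M_{j,A})_j$ is a martingale with values in $[-1,1]$, the path $\dr_q\bar F_N$ belongs to $\cK_{\lambda_N}$, where
\[
\cK_\lambda=\{p\in\cQ^\sS:\ p_s\le\lambda_s\text{ for all }s\in\sS\}.
\]
Refining the grid inserts levels of zero variance, at which $X_j$ and $M_{j,A}$ are simply repeated. So neither $\bar F_N$ nor the quantities in \eqref{e.derF} depend on the grid used to represent $q$. Placing two step paths on a common grid, we obtain
\begin{equation}\label{e.lip}
|\bar F_N(t,q)-\bar F_N(t',q')|\le\xi(\vone)\,|t-t'|+|q-q'|_{L^1},
\end{equation}
and $\bar F_N$ extends to $\R_+\times\cQ_1^\sS$ with the same bound.

\begin{lemma}[Initial condition]\label{l.initial}
We have $\bar F_N(0,\cdot)=\psi_{\lambda_N}$. For every step path $q$,
\[
\dr_t\bar F_N(0,q)\ge\int_0^1\xi\big(\dr_q\psi_{\lambda_N}(q)\big).
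\]
\end{lemma}

\begin{proof}
At $t=0$, only singletons $A$ carry a nonzero variance. Each $X_l$ is then a sum of one-site terms, which proves the first claim. It also shows that under $\E^{(j)}$ the signs $\tau_i=\si_i\si_i'$ are independent. Their means lie in $[0,1]$ by \eqref{e.replicas}, so $\E^{(j)}\tau_i^n\ge(\E^{(j)}\tau_i)^n$ for every $n\in\N$. By Lemma~\ref{l.coeff}, $\xi(R_N)$ is a power series in the $\tau_i$ with nonnegative coefficients. Hence $\E^{(j)}\xi(R_N)\ge\xi(\E^{(j)}R_N)$, and we conclude by \eqref{e.derF}.
\end{proof}

\section{Convexity of \texorpdfstring{$\bar F_N$}{the free energy}}\label{s.convex}

This section proves Theorem~\ref{t.convex} in the following stronger form.

\begin{proposition}\label{p.convex}
For every grid, $\Phi$ is convex on the orthant $\{a\ge0\}$. Consequently, $\bar F_N$ is convex on $\R_+\times\cQ_1^\sS$. For every $t\ge0$, every step path $q$, and every $(t',q')\in\R_+\times\cQ_1^\sS$,
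\begin{equation}\label{e.tangent}
\bar F_N(t',q')\ge\bar F_N(t,q)+(t'-t)\,\dr_t\bar F_N(t,q)+\la q'-q,\dr_q\bar F_N(t,q)\ra.
\end{equation}
\end{proposition}

We use the following case of the Brascamp--Lieb inequality \cite[Theorem~4.1]{BL}. If $V:\R^d\to\R$ is smooth and convex, and $\mu$ is the probability measure proportional to $e^{-V}\d\gamma$, then
\begin{equation}\label{e.BL}
\Var_\mu(u\cdot x)\le|u|^2\qquad\text{for every }u\in\R^d.
\end{equation}

\begin{lemma}[Two-replica bound]\label{l.key}
Let $(u_{l,A})$ be real numbers, and let $S=\sum_{l,A}u_{l,A}g_{l,A}\si_A$. For every $a\ge0$ and $-1\le j\le k$,
\[
\E\Var_j(S)\le\sum_{l,A}u_{l,A}^2\big(1-\1_{\{l\le j\}}\E M_{j,A}^2\big).
\]
In particular, $\Var(S)\le\sum_{l,A}u_{l,A}^2$.
\end{lemma}

\begin{proof}
We work under $\E^{(j)}$, and use primes for functions of the second copy. We have $2\,\E\Var_j(S)=\E^{(j)}(S-S')^2$. The marginal density of $(g_0,\dots,g_j)$ is $\exp(m_{j+1}X_j-\sum_{l\le j}w_lX_l)$. By \eqref{e.density}, conditionally on $(\si,\si')$, the vector $G=(g_0,\dots,g_k,g'_{j+1},\dots,g'_k)$ thus has a density with respect to $\gamma$ proportional to
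\begin{equation}\label{e.two}
\exp\Big(H(g,\si)+H(g',\si')-m_{j+1}X_j-\sum_{l\le j}w_lX_l-\sum_{l>j}w_l(X_l+X_l')\Big).
\end{equation}
The exponent is concave in $G$ by Lemma~\ref{l.diff}, so \eqref{e.BL} applies to this conditional law.

We claim that $S-S'$ has conditional mean zero. Let $\tau=\si\si'$, and let $Tg=(\tau_Ag_{l,A})_{l,A}$. Then $H(Tg,\rho)=H(g,\tau\rho)$ for every configuration $\rho$, and likewise for $S$. Since $\rho\mapsto\tau\rho$ permutes $\{-1,1\}^N$ and $T$ preserves $\gamma$, each $X_l$ is invariant under $T$. Moreover, $\tau\si=\si'$ and $\tau\si'=\si$. The map $(g,g')\mapsto(Tg',Tg)$ is therefore an isometry in the variable $G$ that preserves \eqref{e.two} and exchanges $S$ with $S'$. This proves the claim.

The function $S-S'$ is linear in $G$, so \eqref{e.BL} now gives
\[
\E^{(j)}\big[(S-S')^2\,\big|\,\si,\si'\big]\le\sum_{l\le j}\sum_Au_{l,A}^2(\si_A-\si_A')^2+2\sum_{l>j}\sum_Au_{l,A}^2.
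\]
Take the expectation, and use $(\si_A-\si_A')^2=2-2\si_A\si_A'$ together with \eqref{e.replicas}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.convex}]
Let $a$ have positive entries, and differentiate along the line $\theta\mapsto a+\theta b$ at $\theta=0$. With $u_{l,A}=b_{l,A}/\sqrt{2a_{l,A}}$ and $S$ as in Lemma~\ref{l.key}, we have
\[
\dot H=S-\sum_{l,A}b_{l,A},\qquad \ddot H=-\sum_{l,A}u_{l,A}^2\,\frac{g_{l,A}\si_A}{\sqrt{2a_{l,A}}}.
\]
We apply \eqref{e.diff} to $X_{-1}$, and then \eqref{e.ibp}. Since $m_0=0$ and $\sum_jw_j=1$, we get
\[
\ddot\Phi=\sum_{j=0}^kw_j\Big(\sum_{l,A}u_{l,A}^2\big(1-\1_{\{l\le j\}}\E M_{j,A}^2\big)-\E\Var_j(S)\Big).
\]
Each term of the sum over $j$ is nonnegative by Lemma~\ref{l.key}. Thus $\Phi$ is convex on the open orthant, and on the closed orthant by continuity. As $a(t,q)$ is linear, the statements on $\bar F_N$ follow for step paths by choosing a common grid. They extend to $\cQ_1^\sS$ by \eqref{e.lip}.
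\end{proof}

\begin{remark}
The uniform distribution of the spins is what makes $X_l$ invariant under $T$. Some such assumption is needed, since $\psi_\circ$ is not convex for strongly biased spins \cite[Section~6]{M21}.
\end{remark}

\section{Concentration of the overlap}\label{s.conc}

We now show that $\bar F_N$ nearly solves \eqref{e.hj} at step paths with many jumps. The reason is that the second moment of the overlap at one level is essentially bounded by its squared mean at the next level.

\begin{proposition}\label{p.conc}
Let $K=k+1$ and $m_l=l/K$. Let $q$ be a step path on this grid such that $q_s(m_l)-q_s(m_{l-1})\ge K^{-2}$ for all $s\in\sS$ and $1\le l\le k$. There is a constant $C$, depending only on $\xi$, such that for every $t\ge0$,
\[
\Big|\dr_t\bar F_N(t,q)-\int_0^1\xi\big(\dr_q\bar F_N(t,q)\big)\Big|\le C\Big(\frac1K+\frac{K^4}N\Big).
\]
\end{proposition}

\begin{proof}
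Let $p=\dr_q\bar F_N(t,q)$. We will show that, for $s\in\sS$ and $0\le j\le k-2$,
\begin{equation}\label{e.moment}
\E^{(j)}R_{N,s}^2\le p_s(m_{j+1})^2+\frac{2K^4}N.
\end{equation}
Recall that $\E^{(j)}R_{N,s}=p_s(m_j)$. Telescoping, and bounding the variances at the last two levels by $1$, we deduce that
\[
\frac1K\sum_{j=0}^k\E^{(j)}\big(R_{N,s}-p_s(m_j)\big)^2\le\frac3K+\frac{2K^4}N.
\]
The proposition then follows from \eqref{e.derF} by expanding $\xi$ to second order at $p(m_j)$, since the linear term has mean zero.

To prove \eqref{e.moment}, fix $s$ and $j$. Let $I=I_{N,s}$ and $\delta_l=q_s(m_l)-q_s(m_{l-1})$. We write $\hat\si$, $\hat M_l$ and $\hat g_l$ for the vectors of $\R^I$ with entries $\si_i$, $M_{l,\{i\}}$ and $g_{l,\{i\}}$. We decompose
\[
\E_j[\hat\si\hat\si^\intercal]=B+\Gamma,\qquad B=\E_j\big[\hat M_{j+1}\hat M_{j+1}^\intercal\big],\qquad \Gamma=\E_j\big[(\hat\si-\hat M_{j+1})(\hat\si-\hat M_{j+1})^\intercal\big].
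\]
Both matrices are positive semidefinite, and $\E\tr B=Np_s(m_{j+1})$.

\smallskip
\noindent\emph{Step 1. The trace of $B$ concentrates.}
Let
\[
S=\hat\si\cdot\Big(\frac{\hat g_{j+2}}{\sqrt{2\delta_{j+2}}}-\frac{\hat g_{j+1}}{\sqrt{2\delta_{j+1}}}\Big).
\]
Applying \eqref{e.ibp} at the levels $j+2$ and $j+1$ and subtracting, we find $\E_jS=w_{j+1}\E_j|\hat M_{j+1}|^2=K^{-1}\tr B$. Lemma~\ref{l.key} gives $\Var(S)\le NK^2$. Hence
\[
\Var(\tr B)\le NK^4.
\]

\smallskip
\noindent\emph{Step 2. The operator norm of $\Gamma$ is bounded.}
Let $v\in\R^I$ be a unit vector, and let $\dr_v$ be the derivative with respect to $\hat g_{j+1}$ in the direction $v$. By \eqref{e.diff},
\[
\dr_v^2X_{j+1}\ge2\delta_{j+1}m_{j+2}\Var_{j+1}(v\cdot\hat\si).
\]
Given $g_0,\dots,g_j$, the vector $g_{j+1}$ has a Lebesgue density proportional to $e^{-W}$, with $W=\frac12|g_{j+1}|^2-m_{j+1}X_{j+1}$. Integration by parts gives $\E_j\dr_v^2W=\E_j(\dr_vW)^2\ge0$, that is, $m_{j+1}\E_j\dr_v^2X_{j+1}\le1$. Therefore
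\[
v^\intercal\Gamma v=\E_j\Var_{j+1}(v\cdot\hat\si)\le\frac1{2\delta_{j+1}m_{j+1}m_{j+2}}\le\frac{K^4}2.
\]

\smallskip
\noindent\emph{Step 3. Conclusion.}
We have $\tr(B^2)\le(\tr B)^2$ and $\tr(B+\Gamma)=|I|\le N$. By Step~2,
\[
\tr\big((B+\Gamma)^2\big)=\tr(B^2)+\tr\big(\Gamma(2B+\Gamma)\big)\le(\tr B)^2+NK^4.
\]
The two replicas are conditionally independent, so the expectation of the left side is $N^2\,\E^{(j)}R_{N,s}^2$. By Step~1, that of the right side is at most $N^2p_s(m_{j+1})^2+2NK^4$. This is \eqref{e.moment}.
\end{proof}

\section{Proof of the main result}\label{s.proof}

It remains to combine \eqref{e.tangent} with some convex analysis. For a probability vector $\lambda$ with positive entries and $\kappa\in L^2$, let
\[
\psi_\lambda^*(\kappa)=\sup_{q'\in\cQ_\infty^\sS}\{\la q',\kappa\ra-\psi_\lambda(q')\}.
\]
This function is lower semicontinuous. The right side of \eqref{e.main}, with $\psi_\lambda$ in place of $\psi$, is
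\begin{equation}\label{e.hopf}
f_\lambda(t,q)=\sup_{p\in\cQ_\infty^\sS}\Big\{\la q,p\ra+t\int_0^1\xi(p)-\psi_\lambda^*(p)\Big\}.
\end{equation}
For $\kappa,\kappa'\in L^2$, we write $\kappa\preceq\kappa'$ if $\la h,\kappa\ra\le\la h,\kappa'\ra$ for all $h\in\cQ_2^\sS$. By Lemma~\ref{l.coeff}, the map $p\mapsto\nabla\xi(p)$ sends $\cQ_\infty^\sS$ into itself. Integrating along the segment from $p$ to $p'$, we see that
\begin{equation}\label{e.mono}
p,p'\in\cQ_\infty^\sS\ \text{ and }\ p\preceq p'\quad\Longrightarrow\quad\int_0^1\xi(p)\le\int_0^1\xi(p').
\end{equation}
The results of Sections~\ref{s.model} and~\ref{s.convex}, for one spin at $t=0$, show that for every step path $q$,
\begin{equation}\label{e.legendre}
p=\dr_q\psi_\lambda(q)\quad\Longrightarrow\quad p\in\cK_\lambda\ \text{ and }\ \psi_\lambda^*(p)=\la q,p\ra-\psi_\lambda(q).
\end{equation}
The set $\cK_\lambda$ is compact in $L^2$ by Helly's selection theorem.

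\subsection{The two bounds}
The next lemma shows that only gradients of $\psi_\lambda$ matter in \eqref{e.hopf}.

\begin{lemma}\label{l.slopes}
Let $\kappa\in L^2$ satisfy $\psi_\lambda^*(\kappa)<\infty$. There are step paths $q^n$ such that $p^n=\dr_q\psi_\lambda(q^n)$ satisfies $\psi_\lambda^*(p^n)\le\psi_\lambda^*(\kappa)$ and converges in $L^2$ to some $p\in\cK_\lambda$ with $\kappa\preceq p$. In particular, $\psi_\lambda^*(p)\le\psi_\lambda^*(\kappa)$.
\end{lemma}

\begin{proof}
Let $\cC_n$ be the cone of step paths on the dyadic grid of mesh $2^{-n}$. On $\cC_n$, the function $q'\mapsto\psi_\lambda(q')-\la q',\kappa-n^{-1}\vone\ra$ is at least $n^{-1}|q'|_{L^1}-\psi_\lambda^*(\kappa)$, so it has a minimizer $q^n$. The first-order conditions read
\[
\la h,p^n-\kappa+n^{-1}\vone\ra\ge0\quad\text{for all }h\in\cC_n,\text{ with equality for }h=q^n.
\]
The equality and \eqref{e.legendre} give $\psi_\lambda^*(p^n)\le\la q^n,\kappa\ra-\psi_\lambda(q^n)\le\psi_\lambda^*(\kappa)$. Along a subsequence, $p^n$ converges to some $p\in\cK_\lambda$. Since the cones $\cC_n$ increase and their union is dense in $\cQ_2^\sS$, the inequality gives $\kappa\preceq p$.
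\end{proof}

By this lemma and \eqref{e.mono}, for $q\in\cQ_2^\sS$ the supremum in \eqref{e.hopf} can be restricted to $\cK_\lambda$. It is therefore attained, and $f_\lambda$ satisfies the Lipschitz bound \eqref{e.lip}.

For $q\in\cQ_2^\sS$ and an integer $K\ge1$, let $q^{(K)}$ be the step path whose value on $[l/K,(l+1)/K)$ is the average of $q$ over this interval plus $lK^{-2}\vone$. It satisfies the assumption of Proposition~\ref{p.conc}. As $K\to\infty$, the distance $|q-q^{(K)}|_{L^1}$ tends to zero, and it is $O(1/K)$ if $q$ is bounded.

\begin{proposition}\label{p.bounds}
Suppose that all entries of $\lambda_N$ are positive. For $t\ge0$, $q\in\cQ_2^\sS$ and $K\ge1$,
\[
0\le\bar F_N(t,q)-f_{\lambda_N}(t,q)\le2\,|q-q^{(K)}|_{L^1}+Ct\Big(\frac1K+\frac{K^4}N\Big).
\]
\end{proposition}

\begin{proof}
Write $\lambda=\lambda_N$.

\smallskip
\noindent\emph{Step 1. The lower bound.}
Let $\kappa\in\cQ_\infty^\sS$ with $\psi_\lambda^*(\kappa)<\infty$, and take $q^n$, $p^n$ and $p$ from Lemma~\ref{l.slopes}. The tangent inequality \eqref{e.tangent} at $(0,q^n)$, Lemma~\ref{l.initial} and \eqref{e.legendre} give
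\[
\bar F_N(t,q)\ge\psi_\lambda(q^n)+\la q-q^n,p^n\ra+t\int_0^1\xi(p^n)\ge\la q,p^n\ra+t\int_0^1\xi(p^n)-\psi_\lambda^*(\kappa).
\]
Let $n\to\infty$. Since $\kappa\preceq p$, we can then replace $p$ by $\kappa$ using \eqref{e.mono}. The supremum over $\kappa$ gives $\bar F_N(t,q)\ge f_\lambda(t,q)$.

\smallskip
\noindent\emph{Step 2. The upper bound.}
Let $\tilde q=q^{(K)}$ and $p=\dr_q\bar F_N(t,\tilde q)$. By the tangent inequality \eqref{e.tangent} at $(t,\tilde q)$, for every $q'\in\cQ_\infty^\sS$,
\[
\psi_\lambda(q')=\bar F_N(0,q')\ge\bar F_N(t,\tilde q)-t\,\dr_t\bar F_N(t,\tilde q)+\la q'-\tilde q,p\ra.
\]
Optimizing over $q'$, we get
\[
\bar F_N(t,\tilde q)\le\la\tilde q,p\ra-\psi_\lambda^*(p)+t\,\dr_t\bar F_N(t,\tilde q)\le f_\lambda(t,\tilde q)+t\Big(\dr_t\bar F_N(t,\tilde q)-\int_0^1\xi(p)\Big).
\]
We conclude by Proposition~\ref{p.conc} and the Lipschitz bounds on $\bar F_N$ and $f_\lambda$.
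\end{proof}

\begin{proof}[Proof of \eqref{e.main}]
Taking $K=\lceil N^{1/5}\rceil$ in Proposition~\ref{p.bounds}, we see that $\bar F_N(t,q)-f_{\lambda_N}(t,q)$ tends to zero. It remains to check that $f_\lambda(t,q)$ is continuous in $\lambda$. Let $\psi_\circ^*$ be the one-species version of $\psi_\lambda^*$. The substitution $p=\lambda r:=(\lambda_sr_s)_s$ gives
\[
f_\lambda(t,q)=\sup_{r\in\cK_{\vone}}\Big\{\sum_{s\in\sS}\lambda_s\Big(\int_0^1q_sr_s-\psi_\circ^*(r_s)\Big)+t\int_0^1\xi(\lambda r)\Big\}.
\]
We have $\psi_\circ(0)=0$, and $\psi_\circ\ge0$ by \eqref{e.tangent}. Hence $\psi_\circ^*\ge0$ and $\psi_\circ^*(0)=0$. Comparison with $r=0$ shows that a maximizer satisfies $\lambda_s\psi_\circ^*(r_s)\le|q|_{L^1}+t\xi(\vone)$ for every $s$. For $\lambda$ near $\lambda_\infty$, we may thus restrict the supremum to a fixed set of paths $r$ on which every $\psi_\circ^*(r_s)$ is bounded. On this set, the expression in braces is Lipschitz in $\lambda$, uniformly in $r$.
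\end{proof}

\subsection{The Hamilton--Jacobi equation}\label{s.hj}
We use the notion of solution from \cite{CX}, as in \cite[Section~7]{CIM}. Let $\bar\xi:\R_+^\sS\to\R$ be a regularization of $\xi$. This is a Lipschitz function that agrees with $\xi$ on the part of $\R_+^\sS$ inside the closed unit ball, and such that $\bar\xi$ and all the maps $\bar\xi(\cdot+b)-\bar\xi$, $b\in\R_+^\sS$, are nondecreasing in each coordinate. For $\kappa\in L^2$, set
\[
\sH(\kappa)=\inf\Big\{\int_0^1\bar\xi(p):\ p\in\cQ_2^\sS,\ \kappa\preceq p\Big\}.
\]
A continuous function $f$ is a viscosity solution if $\dr_t\phi-\sH(\dr_q\phi)$ is nonpositive at the local maxima of $f-\phi$, and nonnegative at its local minima, for every smooth $\phi$ on $(0,\infty)\times\cQ_2^\sS$. We only use that such a $\phi$ has a differential in $\R\times L^2$ at each point.

By \cite[Lemmas~4.4 and~4.6, Proposition~3.8 and Remark~4.8]{CX}, regularizations exist, $\sH$ is nondecreasing for $\preceq$ and equals $\int_0^1\bar\xi(p)$ at each $p\in\cQ_2^\sS$, and a Lipschitz viscosity solution is determined by its initial condition. Paths in $\cK_{\lambda_\infty}$ take values in the unit ball, so $\sH(p)=\int_0^1\xi(p)$ for these paths. The verification below is the classical one for Hopf's formula \cite{BE}, adapted to the cone.

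\begin{proof}[Proof of \eqref{e.hj}]
We know that $f=f_{\lambda_\infty}$ is Lipschitz and convex. By Lemma~\ref{l.initial} and \eqref{e.main}, $f(0,\cdot)=\psi$. Let $\phi$ be smooth, fix $t>0$ and $q\in\cQ_2^\sS$, and write $(\alpha,\kappa)=(\dr_t\phi,\dr_q\phi)(t,q)$.

Suppose that $f-\phi$ has a local maximum at $(t,q)$, and let $p\in\cK_{\lambda_\infty}$ attain the supremum in \eqref{e.hopf}. The affine function indexed by $p$ lies below $f$ and equals $f$ at $(t,q)$. Its difference with $\phi$ thus also has a local maximum there. Varying $t$, and varying $q$ in the directions of $\cQ_2^\sS$, we obtain $\alpha=\int_0^1\xi(p)$ and $p\preceq\kappa$. Hence $\alpha=\sH(p)\le\sH(\kappa)$.

Suppose now that $f-\phi$ has a local minimum at $(t,q)$. By the convexity of $f$, we have $\psi(q')=f(0,q')\ge f(t,q)-\alpha t+\la q'-q,\kappa\ra$ for all $q'\in\cQ_2^\sS$. Therefore
\[
\psi^*(\kappa)\le\alpha t+\la q,\kappa\ra-f(t,q)<\infty.
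\]
With $p$ given by Lemma~\ref{l.slopes}, we get
\[
f(t,q)\ge\la q,p\ra+t\sH(p)-\psi^*(p)\ge\la q,\kappa\ra+t\sH(\kappa)-\psi^*(\kappa)\ge f(t,q)+t\big(\sH(\kappa)-\alpha\big).
\]
Thus $\alpha\ge\sH(\kappa)$. This completes the proof of Theorem~\ref{t.main}.
\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{AL} P.~M. Aronow and P.~Lopatto. Quantitative Parisi formulas and fluctuations in the Sherrington--Kirkpatrick model. Preprint, arXiv:2609.09103.

\bibitem{BE} M.~Bardi and L.~C. Evans. On Hopf's formulas for solutions of Hamilton--Jacobi equations. \emph{Nonlinear Anal.}, 8, 1984.

\bibitem{BM} J.~Boursier and J.-C. Mourrat. Free energy of non-convex multi-species Ising spin glasses with external fields. Preprint, arXiv:2610.18350.

\bibitem{BL} H.~J. Brascamp and E.~H. Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J. Funct. Anal.}, 22:366--389, 1976.

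\bibitem{CCM} F.~Camilli, P.~Contucci, and E.~Mingione. Interpolation is all you need: mean-field spin-glasses beyond convexity. Preprint, arXiv:2612.24240.

\bibitem{CHI} H.-B. Chen, F.-H. Ho, and V.~Issa. Free energy of non-convex vector spin glasses. Preprint, arXiv:2610.18744.

\bibitem{CIM} H.-B. Chen, V.~Issa, and J.-C. Mourrat. Free energy of non-convex multi-species spin glasses with centered Ising spins. Preprint, arXiv:2606.16636.

\bibitem{CM} H.-B. Chen and J.-C. Mourrat. On the free energy of vector spin glasses with non-convex interactions. \emph{Probab. Math. Phys.}, 6, 2025.

\bibitem{CMX} H.-B. Chen, J.-C. Mourrat, and J.~Xia. Statistical inference of finite-rank tensors. \emph{Ann. H. Lebesgue}, 5, 2022.

\bibitem{CX} H.-B. Chen and J.~Xia. Hamilton--Jacobi equations from mean-field spin glasses. \emph{Probab. Theory Related Fields}, 2025.

\bibitem{DM} T.~Dominguez and J.-C. Mourrat. \emph{Statistical mechanics of mean-field disordered systems: a Hamilton--Jacobi approach}. EMS Press, 2024.

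\bibitem{Eldan} R.~Eldan. Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation. \emph{Probab. Theory Related Fields}, 176, 2020.

\bibitem{GG} S.~Ghirlanda and F.~Guerra. General properties of overlap probability distributions in disordered spin systems. Towards Parisi ultrametricity. \emph{J. Phys. A}, 31, 1998.

\bibitem{Guerra} F.~Guerra. Broken replica symmetry bounds in the mean field spin glass model. \emph{Comm. Math. Phys.}, 233:1--12, 2003.

\bibitem{Ho1} F.-H. Ho. A concavity theorem for the Parisi PDE. Preprint, arXiv:2606.15432.

\bibitem{Ho2} F.-H. Ho. Convergence of the free energy of vector spin glasses with non-convex interactions. Preprint, arXiv:2609.39307.

\bibitem{M21} J.-C. Mourrat. Nonconvex interactions in mean-field spin glass models. \emph{Probab. Math. Phys.}, 2, 2021.

\bibitem{M23} J.-C. Mourrat. Free energy upper bound for mean-field vector spin glasses. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 59, 2023.

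\bibitem{Pbook} D.~Panchenko. \emph{The Sherrington--Kirkpatrick model}. Springer, 2013.

\bibitem{Pmulti} D.~Panchenko. The free energy in a multi-species Sherrington--Kirkpatrick model. \emph{Ann. Probab.}, 43, 2015.

\bibitem{Talagrand} M.~Talagrand. The Parisi formula. \emph{Ann. of Math. (2)}, 163:221--263, 2006.

\bibitem{LR1} \emph{Replica symmetry breaking in long-range spin glasses: the Dyson hierarchical model and the one-dimensional ring, with and without a random field}. Preprint, arXiv:2612.47081.

\bibitem{LR2} \emph{Phase transitions in 1D spin glass models with power law interactions with and without a random field}. Preprint, arXiv:2612.43423.

\end{thebibliography}

\end{document}
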